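\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{TI}{Theorem}
\theoremstyle{remark}
\newtheorem{Exa}[Def]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Mor}{\overline{\rm NE}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Mori cones of very general monomial valuations of $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A very general quasimonomial valuation of the plane with rational exponent $t\ge1$ determines a rational surface $X_t$. Its Mori cone is known to be polyhedral for $t\le7$ and for $t=7+1/n$ with $n\le8$. We show that there is exactly one further polyhedral case, $t=7+2/5$. The number of extremal rays is countably infinite for $t=7+1/9$ and $t=9$, and uncountable for every remaining $t$. The polyhedral cases are also precisely those with finitely many $(-1)$-curves, and those with finitely generated Cox ring.

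\medskip\noindent\textbf{Keywords} Mori cone, monomial valuations, Cox ring, Halphen pencil, anticanonical divisor

\smallskip\noindent\textbf{Mathematics Subject Classification} 14C20, 14J26, 13A18
\end{abstract}

\section{Introduction}

The aim of this work is to determine, for every rational $t\ge1$, whether the Mori cone attached to a very general quasimonomial valuation of exponent $t$ has finitely, countably or uncountably many extremal rays. Such a valuation gives the values $1$ and $t$ to the local coordinates $x$ and $y-\xi(x)$, where $\xi$ is a very general power series with $\xi(0)=0$. Blowing up its centers until the center is a divisor produces a surface $X_t$.

These surfaces were studied by M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg \cite{DHKRS} in connection with a Nagata type conjecture. Their first main theorem concerns the values of $t$ for which $X_t$ is anticanonical. It says that $\Mor(X_t)$ is polyhedral for $t\le7$, and that for $t=7+1/n$ it is polyhedral if and only if $n\le8$; the ``if'' part is due to C.~Galindo and F.~Monserrat \cite{GM}. They leave open which other $t\in(7,8)$ give polyhedral cones \cite[Section 3]{DHKRS}. For $t>8$ the cone is not polyhedral, because the cluster contains nine free points. Much is known for $t>9$: OpenAI's proof of Nagata's conjecture \cite{OAI} also determines the nef cone of the corresponding weighted blowup, as J.~Tevelev explains in \cite{Tev}. That argument does not reach exponents below $9$.

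Our main result covers all exponents.

\begin{TI}\label{main}
Let $t\ge1$ be rational and let $\xi$ be very general. The set of extremal rays of $\Mor(X_t)$ is
\begin{enumerate}
\item finite, if $t\le7$, if $t=7+1/n$ with $1\le n\le8$, or if $t=7+2/5$;
\item countably infinite, if $t=7+1/9$ or $t=9$;
\item of the cardinality of the continuum, for every other $t$.
\end{enumerate}
\end{TI}

In the third case all but countably many extremal rays are irrational and have selfintersection zero. In particular, for $t=7+1/n$ with $n\ge10$, the countability assertion in \cite[Corollary 3.11]{DHKRS} holds only for the rays spanned by curves. That corollary is not used here.

The same list governs the other usual finiteness properties.

\begin{TI}\label{cox}
For rational $t\ge1$ and very general $\xi$, the following are equivalent:
\begin{enumerate}
\item $\Mor(X_t)$ is polyhedral;
\item the Cox ring of $X_t$ is finitely generated;
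\item the monoid of effective classes on $X_t$ is finitely generated;
\item $X_t$ contains only finitely many $(-1)$-curves.
\end{enumerate}
\end{TI}

The exponent $7+2/5$ is of a different nature from the rest of the list. In the other polyhedral cases the anticanonical class is big, whereas on $X_{7+2/5}$ it is not even pseudoeffective (Theorem \ref{sporadic}).

When $X_t$ is not anticanonical we do not know its negative curves in general, so we need nef classes which can be found without that knowledge. They come from an arithmetic statement, proved in section \ref{sec:ten} with the help of Mazur's torsion theorem.

\begin{TI}\label{ten}
Let $Y$ be the blowup of $\P^2$ at nine $\Q$-rational points, possibly infinitely near, on the smooth locus of an integral cubic defined over $\Q$. Let $\Theta$ be the proper transform of the cubic, and assume that $\O_\Theta(\Theta)$ has infinite order. Blow up any $\Q$-rational point of $Y$ which is not a singular point of $\Theta$. Then the resulting surface has a nonempty perfect set of nef rays of selfintersection zero.
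\end{TI}

For ten very general points, all rays of selfintersection zero in the closed positive cone that are orthogonal to the canonical class are nef; see T.~de Fernex \cite{dF}, and C.~Ciliberto, R.~Miranda and J.~Ro\'e \cite{CMR}, where the rational ones are matched with $(-1)$-curves. We use the same correspondence, but our tenth point may be special, and will often lie on $(-2)$-curves. Detecting non-polyhedral cones by elliptic curves with non-torsion normal bundle is the method of A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia \cite{CLTU}.

In section \ref{sec:wild} we apply Theorem \ref{ten} to five explicit configurations of lines, conics and cubics, which account for all non-polyhedral cases with $7+1/8<t<8$. Section \ref{sec:sporadic} treats $t=7+2/5$ and completes the proofs. The irrational rays we construct are orthogonal to the canonical class. They do not settle the Nagata type conjecture of \cite{DHKRS} for $8+1/36<t<9$.

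All surfaces are smooth, projective and complex, and $\kappa$ denotes the canonical class.

\section{Preliminaries}

We refer to \cite[Section 2]{DHKRS} for quasimonomial valuations and their clusters of centers. We write $X_t(\xi)$ when $\xi$ is arbitrary and $X_t$ when it is very general. A blown up point and its total exceptional class are denoted by the same letter, a tilde indicates proper transform, and $H$ is the class of a line in the plane model under consideration. We abbreviate $A_{[k]}=A_1+\dots+A_k$.

\subsection*{The exceptional chain}

The cluster of centers is described by the continued fraction of $t$. Say that $s$ \emph{precedes} $t$ if the cluster of $s$ is an initial segment of the cluster of $t$. There is then a morphism $X_t(\xi)\to X_s(\xi)$ which is an isomorphism outside at most one point of $X_s(\xi)$. An integer $n+1$ precedes every $t>n$. If $bc-ad=1$, then $(a+c)/(b+d)$ precedes every $t\in(a/b,c/d)$. For instance,
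\[
t_n:=7+\frac{2}{2n+1}
\]
precedes every $t$ strictly between $7+1/(n+1)$ and $7+1/n$.

The exceptional locus of $X_t(\xi)\to\P^2$ is a chain of smooth rational curves. Its \emph{type} $[a_1,\dots,a_r]$ lists the negatives of their selfintersections, exponents meaning repetition. We shall need the following types:
\begin{equation}\label{types}
\begin{aligned}
t=t_n&:\quad [2^6,n+2,2,1,3,2^{n-1}],\\
t=7+3/7&:\quad [2^6,4,2,2,1,4,2],\\
t=7+3/8&:\quad [2^6,4,3,1,2,3,2].
\end{aligned}
\end{equation}

\begin{Lem}\label{recognize}
Suppose that a rational surface of Picard number $r+1$ contains a chain of $r$ smooth rational curves of the same type as the exceptional chain of $X_t$. Then it is isomorphic to $X_t(\xi)$ for some $\xi$.
\end{Lem}

\begin{proof}
Contract the chain in the same order as on $X_t$. The result has Picard number one, so it is $\P^2$. The centers have the same proximity relations as those of $X_t$, and the free ones lie on a smooth germ, which is $y=\xi(x)$ in suitable affine coordinates.
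\end{proof}

\subsection*{Specialization}

\begin{Def}\label{wilddef}
Let $k\ge1$. A rational surface is \emph{$k$-wild} if
\begin{enumerate}
\item it has a nonempty perfect set of nef rays of selfintersection zero, and
\item it has an infinite sequence of $k$-tuples of $(-1)$-curves, such that the curves in each tuple are pairwise disjoint and no curve occurs twice.
\end{enumerate}
\end{Def}

\begin{Lem}\label{transfer}
\begin{enumerate}
\item Each of the two conditions of Definition \ref{wilddef} holds on $X_t$ as soon as it holds on some $X_t(\xi_0)$.
\item If $X$ is $k$-wild and $X'\to X$ is a birational morphism which is an isomorphism outside $j<k$ points of $X$, then $X'$ is $(k-j)$-wild.
\end{enumerate}
\end{Lem}

\begin{proof}
The surfaces $X_t(\xi)$ form a smooth family over an affine space of jets, and their Picard groups are identified. By semicontinuity, every class effective on the very general member is effective on $X_t(\xi_0)$. Hence every real class nef on $X_t(\xi_0)$ is nef on $X_t$. Moreover each $(-1)$-curve of $X_t(\xi_0)$ deforms to a $(-1)$-curve over a Zariski open set of jets. This gives (1). For (2), pull back the nef rays, and remove from each tuple the at most $j$ curves through the given points.
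\end{proof}

\subsection*{A second plane model}

We use the Cremona map of degree $8$ of \cite[Proposition 5.4 and Remark 3.12]{DHKRS}, which appears in S.~Yu.~Orevkov's work \cite{Ore}. For general $\xi$, it presents $X_7(\xi)$ as the blowup of another plane at seven points $A_1,\dots,A_7$. Here $A_1$ is the node of an integral cubic $N$, the other points follow one of its branches, and the proper transform of $N$ is the last exceptional curve of the original cluster. The eighth center becomes a smooth point $q\in N$, which takes every position as $\xi$ varies.

Let $F_1=q,F_2,\dots$ be the consecutive points of $N$ at $q$. Then $X_{7+1/n}(\xi)$ is obtained by further blowing up $F_1,\dots,F_n$. Likewise $X_{t_n}(\xi)$ is obtained by blowing up $F_1,\dots,F_{n+1}$ and the satellite point $G$ proximate to $F_n$ and $F_{n+1}$, and its chain is
\[
\wt A_6,\dots,\wt A_1,\ \wt N,\ \wt F_{n+1},\ G,\ \wt F_n,\dots,\wt F_1 .
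\]

\subsection*{Nef classes of selfintersection zero}

The next facts are standard.

\begin{Lem}\label{rays}
Let $X\ne\P^2$ be a rational surface.
\begin{enumerate}
\item Every extremal ray of $\Mor(X)$ is spanned by a negative curve or by a nef class of selfintersection zero.
\item Every irrational nef ray of selfintersection zero is extremal in $\Mor(X)$.
\item A real nef class $L$ with $L^2=0$ and $\kappa\cdot L<0$ is proportional to the fiber of a ruling $X\to\P^1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from Zariski decomposition, as big classes are interior.

For (2), let $L=z_1+z_2$ span the ray, with $z_i\in\Mor(X)$. The positive parts of the $z_i$ are orthogonal to $L$, so they are proportional to it by the Hodge index theorem. If the negative parts do not both vanish, their components span a rational subspace of $L^\perp$ containing $L$. Its radical is $\R L$, so the ray is rational.

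For (3), the cone theorem gives $L=z+aC$, where $z\in\Mor(X)$, $a>0$, and $C$ is a curve spanning a $\kappa$-negative extremal ray. Then $L\cdot C=0$. If $C$ is a $(-1)$-curve, contract it and use induction. Otherwise $C$ is the fiber of a ruling, and $L$ is proportional to it.
\end{proof}

\section{Anticanonical surfaces and their blowups}\label{sec:ten}

This section is devoted to Theorem \ref{ten}. Throughout, $Y$ is a blowup of the plane at nine points, possibly infinitely near, with an integral curve $\Theta\in|-\kappa|$. Thus $\Theta$ is nef and $\Theta^2=0$. We put $\eta=\O_\Theta(\Theta)$.

Call a $(-1)$-curve $f\subset Y$ \emph{deep} if it meets every $(-2)$-curve. By Nakai's criterion applied to $\Theta+f$, this means that contracting $f$ gives a del Pezzo surface of degree $1$. Recall that on such a surface the anticanonical system is a pencil of integral curves. All of them are smooth at the base point, and only finitely many are singular.

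The first lemma is classical in spirit; compare \cite{LH}.

\begin{Lem}\label{nine}
If $\eta$ has infinite order, then $Y$ has an infinite sequence of $9$-tuples of pairwise disjoint deep $(-1)$-curves, in which no curve occurs twice.
\end{Lem}

\begin{proof}
A curve disjoint from $\Theta$ restricts trivially to $\Theta$, so the span of such curves does not contain $\Theta$. That span is therefore negative definite, and these curves are linearly independent $(-2)$-curves. Choose an integral class $\omega\in\Theta^\perp$, not proportional to $\Theta$, which is positive on all of them. If $E_1,\dots,E_9$ are the total exceptional classes, set
\[
e_{i,k}=E_i+k\omega-\bigl(k\,E_i\cdot\omega+k^2\omega^2/2\bigr)\Theta .
\]
These classes are integral because $\omega^2$ is even. They satisfy $e_{i,k}\cdot\Theta=1$ and $e_{i,k}\cdot e_{j,k}=E_i\cdot E_j$, and for $k\gg0$ they are positive on every $(-2)$-curve.

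Let $e$ be one of them, with $k\gg0$. It is effective by Riemann--Roch. So $e=C+Z+m\Theta$, where $C$ is a prime divisor with $C\cdot\Theta=1$, $Z$ is a sum of $(-2)$-curves, and $m\ge0$. Then
\[
-1=e^2=C^2+C\cdot Z+e\cdot Z+2m .
\]
Since $C^2\ge-1$ by adjunction, we get $Z=0$ and $m=0$. Thus $e$ is a deep $(-1)$-curve. Passing to a subsequence of $k$ removes repetitions.
\end{proof}

The next lemma is where the field of definition matters.

\begin{Lem}\label{mazur}
Let $S$ be a del Pezzo surface of degree $1$ and let $D\in|-\kappa_S|$. Assume that $S$, $D$ and all line bundles on $S$ are defined over $\Q$. Then the restriction map $\kappa_S^\perp\to\Pic^0(D)$ has infinite image.
\end{Lem}

\begin{proof}
The lattice $\kappa_S^\perp$ is of type $E_8$. We first check that no root $\alpha$ restricts trivially. As $-\kappa_S$ is ample, none of $\alpha$, $-\alpha$, $\kappa_S-\alpha$ is effective. So $H^1(\alpha)=0$ by Riemann--Roch, and $H^2(\alpha-D)=0$ by duality. Hence $H^1(\O_D(\alpha))=0$, whereas $H^1(\O_D)\ne0$.

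By Mazur's theorem \cite{Maz}, the rational torsion of an elliptic curve over $\Q$ is cyclic of order at most $12$, or is $\Z/2\times\Z/2n$ with $n\le4$. If $D$ is singular, then $\Pic^0(D)$ is the additive group or a one-dimensional torus, and its rational torsion is cyclic of order at most $6$. So a finite image would give a homomorphism
\[
E_8\longrightarrow\Z/2\times\Z/m,\qquad m\le12,
\]
with no root in its kernel. The roots killed by the first component form a system $E_8$, $E_7+A_1$ or $D_8$. In each case they contain an irreducible system $\Phi$ with Coxeter number $h\ge14$.

Identify $\Z/m$ with $\frac1m\Z/\Z$, and lift the second component to a linear form $\lambda\colon\Z\Phi\to\frac1m\Z$. It takes no integer value on a root, so it lies in an open alcove. Acting by the affine Weyl group, we may assume that $\lambda\ge1/m$ on the simple roots and $\lambda<1$ on the highest root. The latter has height $h-1$, so $m\ge h$, a contradiction.
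\end{proof}

\begin{proof}[Proof of Theorem \ref{ten}]
Let $X$ be the ten point blowup. All its line bundles are defined over $\Q$, hence so are its $(-1)$-curves and their contractions. Call two disjoint $(-1)$-curves of $X$ a \emph{good pair} if contracting both gives a del Pezzo surface, and neither image point is a singular point of an anticanonical curve.

We use the following notation for varying $(-1)$-curves $e\subset X$. Let $Y$ be the contraction of $e$ and let $c\in Y$ be the image of $e$. Suppose that $Y$ has an integral anticanonical curve $\Theta$. For a deep curve $f\subset Y$, let $S_f$ be its contraction. Let $B_f\subset Y$ be the union of $f$ and the preimages of the singular points of the members of $|-\kappa_{S_f}|$. The image of $f$ is not one of these singular points: it is a smooth point of the image of $\Theta$, and it is the base point if it lies on a second member. Hence $(e,f)$ is a good pair whenever $c\notin B_f$.

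\emph{Step 1. If $\eta$ has infinite order and $c$ is not a singular point of $\Theta$, then $e$ belongs to infinitely many good pairs.}

Take a $9$-tuple from Lemma \ref{nine}. At most one of its curves contains $c$. Suppose $c\in B_f\setminus f$. The anticanonical curve of $S_f$ which is singular at $c$ is not the image of $\Theta$. As $h^0(\Theta)=1$, it avoids the image of $f$. It therefore pulls back to an integral curve of class $\Theta+f$ singular at $c$. This cannot happen for two disjoint curves $f,f'$, because
\[
(\Theta+f)\cdot(\Theta+f')=2<4 .
\]
So each tuple contains a curve $f$ with $c\notin B_f$. In particular, under the hypotheses of the theorem a good pair exists.

\emph{Step 2. If $(e,e')$ is a good pair, then $e$ belongs to infinitely many good pairs.}

Now $Y$ is the blowup of a del Pezzo surface $S$ at a rational point, and its exceptional curve $e'$ is deep. Choose a member of $|-\kappa_S|$ through this point and defined over $\Q$. Its proper transform $\Theta\subset Y$ is an integral anticanonical curve, and $c$ is not a singular point of $\Theta$. If $\eta$ has infinite order, Step 1 applies.

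Suppose that $\eta$ has finite order $m$. Then $|m\Theta|$ is a Halphen pencil, so it defines a relatively minimal elliptic fibration on $Y$ (see \cite[Section 2]{CD}). Every vertical curve has torsion restriction to $\Theta$. By Lemma \ref{mazur}, some class in $\Theta^\perp$ lies outside the $\Q$-span of the vertical curves. Its restriction to the generic fiber has degree zero and infinite order. By minimality, translation by this class extends to an automorphism $\tau$ of $Y$ preserving each fiber.

The curves $\tau^k(e')$ are deep. They are distinct, because a translation of infinite order preserves no nonempty finite set. The pair $(e,\tau^k(e'))$ is good as soon as $\tau^{-k}(c)\notin B_{e'}$. The orbit of $c$ lies in one fiber, which meets $B_{e'}$ in a finite set, and $c\notin B_{e'}$. So, whether this orbit is periodic or infinite, infinitely many $k$ qualify.

\emph{Step 3.} For each $e$ in a good pair, the class $\theta_e=e-\kappa_X$ is the pullback of $\Theta$, so it is nef with $\theta_e^2=0$. If $(e,f)$ is good, then $\theta_e\cdot\theta_f=1$. As $f$ runs over the infinitely many partners of $e$, the classes $\theta_f$ are unbounded. Every limit of their rays is thus nef and orthogonal to $\theta_e$, so it is the ray of $\theta_e$. Hence the set of rays of the $\theta_e$ has no isolated point, and its closure is the required perfect set.
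\end{proof}

Combining Theorem \ref{ten} with Lemma \ref{nine}, we obtain the following.

\begin{Cor}\label{criterion}
Let $Y$ be as in Theorem \ref{ten}. Let $X\to Y$ be a birational morphism which fails to be an isomorphism over exactly $j\le8$ points. If one of these points is rational and is not a singular point of $\Theta$, then $X$ is $(9-j)$-wild. \qed
\end{Cor}

\section{Non-polyhedral cones}\label{sec:wild}

By Lemma \ref{transfer}, one well chosen $\xi$ is enough to make $X_t$ wild. By Lemma \ref{recognize}, there is no need to write this $\xi$ down: it suffices to find the right chain on some blowup of the plane. We begin with a test for infinite order.

\begin{Lem}\label{congruent}
Let $\Theta$ be a smooth plane cubic given by an equation over $\Z$, and let $p$ be an odd prime. If two distinct rational points $P,P'\in\Theta$ reduce to the same smooth point modulo $p$, then $P-P'$ has infinite order.
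\end{Lem}

\begin{proof}
By the N\'eron mapping property, $P$ and $P'$ have the same reduction in the N\'eron model. So $P-P'$ is a nonzero element of the formal group over $\Z_p$, which is torsion free for odd $p$ \cite[IV.6.1, VII.2.2]{Sil}.
\end{proof}

\subsection*{Five configurations}

In each example, $Y$ is the blowup of nine rational points on a cubic $\Theta$, where $B_1,B_2,\dots$ are the consecutive points at $B$, and similarly for other letters. The surface $X$ is a further blowup of $Y$ at rational points. The displayed classes determine all intersection numbers of the listed curves, and these form a chain whose length is the number of blowups. In the first three examples $B=(0:1:0)$.

Where we give the discriminant of a double cover $\Theta\to\P^1$, it is a quartic without multiple roots. This shows that $\Theta$ has a component of genus one, so that it is smooth.

\begin{Exa}[$t=t_1$]\label{ex1}
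Consider
\begin{gather*}
Q\colon y=x^2,\qquad N\colon (y-x^2)(y-x+4)=2x-4,\\
\Theta\colon (y-x^2)(2y-x+7)+6=0,
\end{gather*}
the points $F=(0,-2)$, $C=(2,-2)$, $O=(2,4)$, and the lines $\Lambda\colon x=2$ and $M\colon y=3x-2$. The cubic $N$ is integral, with a node at $F$ whose tangents have slopes $2$ and $-1$. The cubic $\Theta$ has slope $2$ at $F$, and
\[
N\cdot Q=5B+O,\qquad \Theta\cdot Q=6B,\qquad \Theta\cdot N=5B+C+3F .
\]
Blow up $B_1,\dots,B_6,C,F_1,F_2$ on $\Theta$ to get $Y$, and then $O$ to get $X$. We have
\begin{gather*}
\wt\Lambda=H-B_1-C-O,\qquad \wt N=3H-B_{[5]}-C-2F_1-F_2-O,\\
\wt M=H-F_1-O,\qquad \wt Q=2H-B_{[6]}-O .
\end{gather*}
The chain $\wt\Lambda,\wt B_1,\dots,\wt B_5,\wt N,\wt F_1,\wt M,\wt Q$ has type $[2^6,3,2,1,3]$.

Here $\eta=3H-6B-C-2F=F-B$. The substitution $u=8(2y-x+7)$, $v=u(4x-1)$ identifies $\Theta$ with the elliptic curve
\[
v^2=u^3-55u^2+768u ,
\]
sending $B$ to the origin and $F$ to $P=(24,-24)$. The duplication formula $u(2P)=\bigl((u^2-768)/2v\bigr)^2$ gives $u(2P)=16$ and $u(4P)=256/9$. By the Nagell--Lutz theorem, $\eta$ has infinite order.
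\end{Exa}

\begin{Exa}[$t=7+3/7$]\label{ex2}
Consider $N\colon y=x^2$, $Q\colon y=x^2+1$, $\Lambda\colon x=0$, $M\colon y=1$, and
\[
\Theta\colon (y-x^2-1)(x-4y+1)-3x+1=0 .
\]
The discriminant in $y$ is $16x^4-8x^3+25x^2-54x+25$, which is squarefree modulo $3$. With $C=(0,0)$, $F=(1,1)$ and $B'=(1/3,10/9)$,
\[
\Theta\cdot Q=5B+B',\qquad \Theta\cdot N=4B+C+F,\qquad \Theta\cdot M=3F .
\]
Blow up $B_1,\dots,B_5,C_1,F_1,F_2,F_3$ on $\Theta$ to get $Y$. Then blow up $C_2$ on $N$, $R=(-1,1)$ and $O=(0,1)$. We have
\begin{gather*}
\wt\Lambda=H-B_1-C_1-O,\qquad \wt N=2H-B_{[4]}-C_{[2]}-F_1-R,\\
\wt M=H-F_{[3]}-R-O,\qquad \wt Q=2H-B_{[5]}-O .
\end{gather*}
The chain $\wt C_1,\wt\Lambda,\wt B_1,\dots,\wt B_4,\wt N,\wt F_1,\wt F_2,F_3,\wt M,\wt Q$ has type $[2^6,4,2,2,1,4,2]$.

Here $\eta=F-B$ and $6\eta=B'-B$. Modulo $3$ the point $B'$ reduces to $B$, which is a smooth point since the coefficient of $y^2$ is a unit. So $\eta$ has infinite order by Lemma \ref{congruent}.
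\end{Exa}

\begin{Exa}[$t=7+3/8$]\label{ex3}
Consider $N\colon y=x^2$, $Q\colon y=x^2+2x$, $\Lambda\colon x=-1$, $M\colon y=x$, and
\[
\Theta\colon (y-x^2-2x)(y+7x+2)+10x^2+2x=0 .
\]
The discriminant in $y$ is $x^4+18x^3+45x^2+28x+4$, which is squarefree modulo $3$. With $C=(-1,1)$, $F=(0,0)$ and $B'=(-1/5,-9/25)$,
\[
\Theta\cdot Q=4B+F+B',\qquad \Theta\cdot N=3B+2C+F,\qquad \Theta\cdot M=3F .
\]
Blow up $B_1,\dots,B_4,C_1,C_2,F_1,F_2,F_3$ on $\Theta$ to get $Y$. Then blow up $C_3$ on $N$, the point $R$ of $N$ following $F_1$, and $O=(-1,-1)$. We have $\wt F_1=F_1-F_2-R$ and
\begin{gather*}
\wt\Lambda=H-B_1-C_1-O,\qquad \wt N=2H-B_{[3]}-C_{[3]}-F_1-R,\\
\wt M=H-F_{[3]}-O,\qquad \wt Q=2H-B_{[4]}-F_1-O .
\end{gather*}
The chain $\wt C_2,\wt C_1,\wt\Lambda,\wt B_1,\wt B_2,\wt B_3,\wt N,\wt M,F_3,\wt F_2,\wt F_1,\wt Q$ has type $[2^6,4,3,1,2,3,2]$.

Here $\eta=F-B$ and $5\eta=B'-B$. Lemma \ref{congruent} applies as before, with $p=5$.
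\end{Exa}

In the last two examples $N$ is the cubic $xy=x^3+y^3$, with node $A=(0,0)$, parameterized by $(s:s^2:1+s^3)$. The cubics $y-x^2-xy^2$ and $y^2-x^2y$ pull back to $s^8$ and $s^7$.

\begin{Exa}[$t=t_3$]\label{ex4}
Consider $M\colon x+y=1$ and
\[
\Theta\colon 4(y-x^2-xy^2+y^2-x^2y)+xy-x^3-y^3=0 .
\]
Projection along the lines $y=mx$ has discriminant $32m^4+72m^3+33m^2+8m+16$, which is squarefree modulo $3$. Let $F,R\in N$ be the points $s=-1$ and $s=1$. The cubic $\Theta$ has contact $7$ with one branch of $N$, and
\[
\Theta\cdot N=8A+F,\qquad M\cdot N=F+2R,\qquad \Theta\cdot M=2F+F',
\]
where $F'=(7/12,5/12)$. Blow up $A_1,\dots,A_7,F_1,F_2$ on $\Theta$ to get $Y$, and then $R_1,R_2,R_3$ on $N$. We have
\[
\wt N=3H-A_1-A_{[7]}-F_1-R_{[3]},\qquad \wt M=H-F_{[2]}-R_{[2]} .
\]
The chain $\wt A_6,\dots,\wt A_1,\wt N,\wt F_1,F_2,\wt M,\wt R_2,\wt R_1$ has type $[2^6,5,2,1,3,2^2]$.

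The line $y=0$ cuts $2A+A'$ on $\Theta$, with $A'=(-4,0)$. So $\eta=A-F$ and $2\eta=F'-A'$. Modulo $5$ both $F'$ and $A'$ reduce to $(1,0)$, where $y=0$ meets the reduced cubic transversally. Hence $\eta$ has infinite order.
\end{Exa}

\begin{Exa}[$t=t_5$]\label{ex5}
Consider $M\colon 3x+3y=2$ and
\[
\Theta\colon 18(y-x^2-xy^2-2y^2+2x^2y)-17(xy-x^3-y^3)=0 .
\]
The same projection has discriminant $72m^4+2520m^3-1007m^2-612m+324$, which is squarefree modulo $5$. Let $F,R,R'\in N$ be the points $s=2,-1,1/2$, and let $T$ be the tangent to $N$ at the flex $R$. Then
\[
\Theta\cdot N=8A+F,\qquad M\cdot N=F+R+R',\qquad \Theta\cdot M=2F+F',
\]
where $F'=(7/18,5/18)$. Blow up $A_1,\dots,A_7,F_1,F_2$ on $\Theta$ to get $Y$, and then $R_1,\dots,R_4,R'$ on $N$. We have
\begin{gather*}
\wt N=3H-A_1-A_{[7]}-F_1-R_{[4]}-R',\\
\wt M=H-F_{[2]}-R_1-R',\qquad \wt T=H-R_{[3]} .
\end{gather*}
The chain $\wt A_6,\dots,\wt A_1,\wt N,\wt F_1,F_2,\wt M,\wt R_1,\wt R_2,\wt R_3,\wt T$ has type $[2^6,7,2,1,3,2^4]$.

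Again $2\eta=F'-A'$, now with $A'=(18/17,0)$. Both points reduce to the smooth point $(4,0)$ modulo $5$, so $\eta$ has infinite order.
\end{Exa}

\subsection*{The remaining exponents}

\begin{Lem}\label{plus3}
If $X_{t_n}$ is $k$-wild with $k\ge2$, then $X_{t_{n+3}}$ is $(k-1)$-wild.
\end{Lem}

\begin{proof}
In the second plane model of $X_{t_n}$, choose a line $M$ through $q$ which is tangent to $N$ at another smooth point $R$. Blow up $R_1,R_2,R_3$ on $N$. Then $\wt N^2$ drops by $3$, and $\wt M=H-F_1-R_1-R_2$ is a $(-2)$-curve meeting the old chain only in $\wt F_1$. Appending $\wt M,\wt R_2,\wt R_1$ gives a chain of the type of $t_{n+3}$. Now apply Lemmas \ref{recognize} and \ref{transfer}.
\end{proof}

\begin{Pro}\label{wild}
If $t$ is not listed in parts (1) and (2) of Theorem \ref{main}, then $X_t$ is $1$-wild.
\end{Pro}

\begin{proof}
Suppose first that $t>8$ and $t\ne9$. Take an elliptic curve over $\Q$ in Weierstrass form with a rational point of infinite order. Move that point to the origin, and let $y=\xi_0(x)$ be the germ of the curve there. Then Corollary \ref{criterion} applies to $X_t(\xi_0)\to Y=X_9(\xi_0)$, and we conclude by Lemma \ref{transfer}.

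Next let $7<t<7+1/8$ and $t\ne7+1/9$, so that $7+1/9$ precedes $t$. In the second plane model, choose coordinates with $N\colon xy=x^3+y^3$, and choose $\xi_0$ so that $q$ is the point $s=2$. Let $Y$ be the blowup of $F_1,\dots,F_9$. As $2$ is not a root of unity, $\eta$ has infinite order. The morphism $X_t(\xi_0)\to Y$ is nontrivial over the node and over one more point. That point is an intersection of $F_9$ with $\wt F_8$ or $\wt N$, so it is rational. We conclude as before.

It remains to treat $7+1/(n+1)<t<7+1/n$ with $1\le n\le7$. By \eqref{types} and Lemma \ref{recognize}, the surfaces of Examples \ref{ex1}--\ref{ex5} have the form $X_s(\xi_0)$ for the indicated exponents $s$. In each of them $X\to Y$ is nontrivial over at most three points, so these five surfaces $X_s$ are $6$-wild. By Lemma \ref{plus3}, $X_{t_4}$, $X_{t_6}$ and $X_{t_7}$ are $4$-wild.

If $n\ne2$, then $t_n$ precedes $t$. If $n=2$, then $t\ne t_2=7+2/5$, and one of $7+3/8$ and $7+3/7$ precedes $t$. In both cases Lemma \ref{transfer}(2) finishes the proof.
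\end{proof}

\section{A sporadic polyhedral cone}\label{sec:sporadic}

In this section $X=X_{7+2/5}$, viewed in the second plane model. The point $q$ is not a flex of $N$, and we write $\ell$ for the proper transform of the tangent line at $q$. Let $\mathcal S$ be the set of thirteen curves
\begin{gather*}
\wt A_1,\dots,\wt A_6,\quad A_7,\quad \wt N=3H-A_1-A_{[7]}-F_{[3]},\quad \ell=H-F_1-F_2,\\
\wt F_1=F_1-F_2,\quad \wt F_2=F_2-F_3-G,\quad \wt F_3=F_3-G,\quad G .
\end{gather*}
Put $\theta_0=4H-2F_1-2F_2-F_3-G$ and $\theta=\theta_0-A_{[6]}$. Then $\theta^2=\kappa\cdot\theta=0$, and
\begin{equation}\label{fiber}
\begin{split}
7\theta={}&10\ell+2\wt F_1+4\wt F_2+3\wt F_3+6\wt N+6A_7\\
&+5\wt A_1+4\wt A_2+3\wt A_3+2\wt A_4+\wt A_5 .
\end{split}
\end{equation}
The eleven curves on the right are orthogonal to $\theta$, so $\theta$ is nef. Their union is connected, so they are linearly independent by Zariski's lemma. Since $X$ has Picard number $12$, they span $\theta^\perp$.

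\begin{Lem}\label{inequality}
Let $L\ne0$ be a real class with $\kappa\cdot L\ge0$ which is nonnegative on $\mathcal S$. Then
\begin{equation}\label{form}
L=g\theta_0+P-\sum_{i=1}^7m_iA_i ,
\end{equation}
where $P$ is nef, $g>0$ and $g\ge m_1\ge\dots\ge m_7\ge0$. Moreover $L^2\ge0$, with equality only if $L=g\theta$.
\end{Lem}

\begin{proof}
Write $L$ in the form \eqref{form}, with $P$ in the span of $H,F_1,F_2,F_3$. Intersecting with $G$, the $\wt A_i$ and $A_7$ gives $g\ge0$ and $m_1\ge\dots\ge m_7\ge0$. The class $\theta_0$ is orthogonal to $\ell$ and to the $\wt F_i$, so $P$ is nonnegative on these curves. Hence $P$ is a nonnegative combination of the nef classes
\[
H,\quad H-F_1,\quad 2H-F_{[2]},\quad 2H-F_{[3]} .
\]
On these, $-\kappa$ takes the values $3,2,4,3$ and $\theta_0$ takes the values $4,2,4,3$. So $\pi:=-\kappa\cdot P$ satisfies $0\le\pi\le\theta_0\cdot P$, and it vanishes only for $P=0$.

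The inequalities $L\cdot\wt N\ge0$ and $\kappa\cdot L\ge0$ read
\begin{equation}\label{two}
m_1+\sum m_i\le7g+\pi,\qquad \sum m_i\ge6g+\pi .
\end{equation}
They imply $m_1\le g$. They also show that $g=0$ would force $L=0$. Furthermore
\[
\sum m_i^2\le m_1\sum m_i\le m_1(7g+\pi-m_1)\le g(6g+\pi),
\]
and therefore
\[
L^2=6g^2+2g\,\theta_0\cdot P+P^2-\sum m_i^2\ge g\pi\ge0 .
\]
Equality requires $P=0$, $m_1=g$, $\sum m_i=6g$ and $m_i\in\{0,g\}$ for all $i$. That is, $L=g\theta$.
\end{proof}

Applying the lemma to curves, we see that a negative curve outside $\mathcal S$ is $\kappa$-negative, so it is a $(-1)$-curve. Also, \eqref{form} can be rewritten as $L=g(\ell-\kappa)+P+\sum(g-m_i)A_i$. Hence every $L$ as in the lemma satisfies
\begin{equation}\label{positive}
L\cdot C\ge g>0\quad\text{for every negative curve }C\notin\mathcal S .
\end{equation}

\begin{Teo}\label{sporadic}
The cone $\Mor(X_{7+2/5})$ is spanned by the exceptional components and finitely many $(-1)$-curves. The Cox ring of $X_{7+2/5}$ is finitely generated, and its anticanonical class is not pseudoeffective.
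\end{Teo}

\begin{proof}
We first show that near each nonzero nef class $L$, the nef cone is cut out by finitely many curves. If $L^2>0$, write $L$ as an ample class plus an effective $\R$-divisor. A nearby class is then nef as soon as it is nonnegative on the components of that divisor.

If $L^2=0$, then by Lemmas \ref{rays}(3) and \ref{inequality}, $L$ is proportional to the fiber of a ruling or to $\theta$. In both cases $L$ is proportional to an effective divisor $D$ whose components $C_i$ are orthogonal to $D$ and span $D^\perp$. Indeed, take the sum of the reducible fibers, or take \eqref{fiber}. The classes nonnegative on all $C_i$ form a cone
\[
\Pi=\R D+\sum_j\R_{\ge0}B_j ,
\]
with finitely many $B_j$, each satisfying $B_j\cdot D>0$. For large $c$, the class $B_j+cD$ is big, so it is negative on only finitely many curves. These are negative curves different from the $C_i$. They meet $D$ positively, since otherwise they would be orthogonal to all $C_i$, and thus proportional to $D$. After increasing $c$, all the $B_j+cD$ are therefore nef. It follows that every class of $\Pi$ close to $D$ is nef.

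By compactness, the nef cone is rational polyhedral, and so is $\Mor(X)$. A polyhedral cone of dimension at least $3$ containing the positive cone has no extremal ray of selfintersection zero. So $\Mor(X)$ is spanned by negative curves, which proves the first claim.

For the Cox ring it now suffices to show that every integral nef class $L$ is semiample \cite[Corollary 2.6]{AHL}. This is clear for fibers of rulings. The class $\theta$ is effective by Riemann--Roch, and \eqref{fiber} is not seven times a divisor. So $h^0(7\theta)\ge2$, and since $\theta$ is nef with $\theta^2=0$, it is semiample.

Let $L^2>0$, and let $Z$ be the negative definite union of the curves orthogonal to $L$. By M.~Artin's results \cite{Art62,Art66}, if $p_a(D)\le0$ for all effective $D\ne0$ supported on $Z$, then $Z$ contracts to rational singularities. A multiple of $L$ then descends to an ample divisor, so $L$ is semiample (compare \cite{LT}). If some $D$ has $p_a(D)\ge1$, then $\kappa+D$ is effective by Riemann--Roch, so $\kappa\cdot L\ge0$. We may therefore assume that $L$ is as in Lemma \ref{inequality}.

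By \eqref{positive}, the components of $Z$ lie in $\mathcal S\setminus\{G\}$. They do not include both $\wt N$ and $A_7$: otherwise $m_7=0$ and the first inequality of \eqref{two} is an equality, which gives $L=g\theta$. If $\wt N$ is missing, then $Z$ is a disjoint union of chains of smooth rational curves, which contract to smooth or cyclic quotient points. If $A_7$ is missing, contract $\ell$ in case it lies in $Z$. What remains is a union of trees of smooth rational curves, in which each curve $C$ has at most $-C^2$ neighbors. Their fundamental cycles are reduced of genus $0$, so these singularities are rational too.

Finally, $L=8\theta_0-7A_{[7]}$ is nonnegative on $\mathcal S$, and it has $\kappa\cdot L=1$, $L^2=41$ and $L\cdot H>0$. By \eqref{positive} it is nonnegative on all negative curves, so it is nef. Hence $-\kappa$ is not pseudoeffective.
\end{proof}

We can now assemble the classification.

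\begin{proof}[Proof of Theorems \ref{main} and \ref{cox}]
Let $t$ be as in part (1) of Theorem \ref{main}. If $t\le7$, there is an anticanonical divisor containing all exceptional components and a curve of positive degree \cite[Remark 3.3]{DHKRS}, so $-\kappa$ is big. If $t=7+1/n$, then in the second plane model $-\kappa=\wt N+A_1$. This divisor has the same support as the nef divisor
\begin{equation}\label{support}
\wt N+A_1+A_{[7]}=3H-F_{[n]},
\end{equation}
which has selfintersection $9-n$. So $-\kappa$ is big for $n\le8$. A rational surface with big anticanonical class has finitely generated Cox ring \cite[Theorem 2.9]{TVV}. Together with Theorem \ref{sporadic}, this shows that the Cox ring is finitely generated for all $t$ in part (1). The other three conditions of Theorem \ref{cox} follow from this one.

Let $t=9$ or $t=7+1/9$. The surfaces $Y$ in the proof of Proposition \ref{wild}, with Lemmas \ref{nine} and \ref{transfer}, give infinitely many $(-1)$-curves on $X_t$. Let $L$ be a nef class with $L^2=0$. As $-\kappa$ is effective, either $\kappa\cdot L<0$ or $\kappa\cdot L=0$. In the first case the ray of $L$ is rational by Lemma \ref{rays}(3). In the second, the Hodge index theorem shows that $L$ is proportional to $-\kappa$ if $t=9$, and to \eqref{support} if $t=7+1/9$. By Lemma \ref{rays}(1), the set of extremal rays is countably infinite.

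For all other $t$, Proposition \ref{wild} gives infinitely many $(-1)$-curves and a nonempty perfect set of nef rays of selfintersection zero. All but countably many of these rays are irrational, hence extremal by Lemma \ref{rays}(2).

Thus outside part (1) the surface $X_t$ has infinitely many $(-1)$-curves, and all four conditions of Theorem \ref{cox} fail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} M.~Artebani, J.~Hausen and A.~Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. 146 (2010), 964--998.

\bibitem{Art62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem{Art66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{CD} S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012), 863--905.

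\bibitem{CLTU} A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023), 1--44.

\bibitem{CMR} C.~Ciliberto, R.~Miranda and J.~Ro\'e, \emph{Quadric cones on the boundary of the Mori cone for very general blowups of the plane}, arXiv:2310.10507.

\bibitem{dF} T.~de Fernex, \emph{On the Mori cone of blow-ups of the plane}, arXiv:1001.5243.

\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg, \emph{Very general monomial valuations of $\P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017), 125--161; arXiv:1312.5549.

\bibitem{GM} C.~Galindo and F.~Monserrat, \emph{The cone of curves associated to a plane configuration}, Comment. Math. Helv. 80 (2005), 75--93.

\bibitem{LT} A.~Laface and D.~Testa, \emph{Nef and semiample divisors on rational surfaces}, arXiv:1104.4270.

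\bibitem{LH} M.~Lahyane and B.~Harbourne, \emph{Irreducibility of $-1$-classes on anticanonical rational surfaces and finite generation of the effective monoid}, Pacific J. Math. 218 (2005), 101--114.

\bibitem{Maz} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026, github.com/openai/math.

\bibitem{Ore} S.~Yu.~Orevkov, \emph{On rational cuspidal curves I}, Math. Ann. 324 (2002), 657--673.

\bibitem{Sil} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco, \emph{Big rational surfaces}, Math. Ann. 351 (2011), 95--107.

\bibitem{Tev} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}

\end{document}
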